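# Thorin's class is closed under multiplication by generalized gamma convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the product of a generalized gamma convolution and an independent variable in Thorin's class on the real line is again in Thorin's class. This settles a problem of Bondesson (2015). The best previous result, due to Kloster (2026), required the multiplier to have a hyperbolically completely monotone density. The proof combines the gamma tilting identity used by M. Wang with the theory of stable polynomials. The method also applies to random vectors. For example, a nondegenerate bivariate lognormal law with equal log-variances is infinitely divisible if and only if its correlation is nonnegative.

## 1. Introduction

Let $\Gamma_a$ denote a gamma variable with shape $a>0$ and rate $1$. *Thorin's class* $\mathcal T(\mathbb R)$ is the weak closure of the laws of finite sums $\sum_k\theta_k\Gamma_{a_k}$ with independent terms and $\theta_k\in\mathbb R$. Restricting to $\theta_k\ge0$ gives the *generalized gamma convolutions* (GGC). These are exactly the laws in $\mathcal T(\mathbb R)$ carried by $[0,\infty)$. All laws in $\mathcal T(\mathbb R)$ are self-decomposable, hence infinitely divisible (ID) and unimodal. See [2] for these facts. Thorin introduced GGCs to prove that the Pareto and lognormal laws are ID [17].

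### The problem and previous results

Let $W$ be a GGC and let $X\in\mathcal T(\mathbb R)$ be independent of $W$. Is $WX\in\mathcal T(\mathbb R)$? This extension of his product theorem to the real line is the first open problem in Section 9 of Bondesson [4]; see the account in [11, §1]. The following was known.

* Bondesson [4, Theorem 1] proved it when $X$ is a GGC.
* For symmetric $X$, Bondesson [4, Theorem 2] proved that $\sqrt W X\in\mathcal T(\mathbb R)$. The symmetric case of the problem therefore follows from his conjecture that powers $q\ge1$ of GGCs are GGCs. Proofs of that conjecture are proposed in the preprints [15, 20]. We do not use them.
* For general $X$, Kloster [11, Corollary 1.1] proved it when $W$ has a hyperbolically completely monotone (HCM) density.

The HCM laws form a proper subclass of the GGCs. For instance, they do not include $1+\Gamma_a$ or the positive stable laws of index greater than $1/2$ [6].

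### New results

**Theorem A.** *If $W$ is a GGC and $X\in\mathcal T(\mathbb R)$ is independent of $W$, then $WX\in\mathcal T(\mathbb R)$.*

No larger class of nonnegative multipliers is possible, as the choice $X=1$ shows. We deduce Theorem A from a result on random vectors, which has two further consequences.

**Theorem B.** *If $W,X_1,X_2$ are independent GGCs, then the vector $(WX_1,WX_2)$ is ID.*

This includes the bivariate Pareto law with density proportional to $(1+x+y)^{-a-2}$ on $(0,\infty)^2$: take $W=1/\Gamma_a$ and $X_1,X_2$ standard exponential.

**Theorem C.** *Let $\xi$ be a Gaussian vector in $\mathbb R^d$ with invertible covariance matrix $C$. Put $Q=C^{-1}$ and $Y=(e^{\xi_1},\dots,e^{\xi_d})$.*

1. *Suppose that $Q_{ij}\le0$ for $i\ne j$ and that $Q$ has nonnegative row sums. Then $a\cdot Y\in\mathcal T(\mathbb R)$ for all $a\in\mathbb R^d$, and $(a\cdot Y,b\cdot Y)$ is ID for all $a,b\in[0,\infty)^d$.*
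2. *If $Y$ is ID, then $Q_{ij}\le0$ for $i\ne j$, and each row of $Q$ has at most two nonzero off-diagonal entries.*
3. *Let $d=2$. Then $(Y_1^r,Y_2^r)$ is ID for every $r>0$ if and only if $0\le C_{12}\le\min(C_{11},C_{22})$. If $C_{11}=C_{22}$, then $Y$ is ID if and only if $C_{12}\ge0$.*

By part 2, an equicorrelated lognormal vector with correlation in $(0,1)$ is not ID when $d\ge4$. So Theorem B fails for four components. We do not settle the case of three components, nor that of a single bivariate lognormal law with $C_{12}>\min(C_{11},C_{22})$.

I know of no earlier proof of Theorems B and C. For $a\ge0$, however, the first assertion of C(1) is close to the multivariate HCM theory of [3, 14], and I claim no novelty for that case.

### The method

Wang [19] proved that $(X+c)W$ is ID when $X$ is a mixture of exponentials, $c\ge0$, and $W$ is an independent GGC. The key idea there is that *an exponential tilt of a gamma variable is a rescaling*. After the rescaling, what remains is an average of functions in a convex cone defined by a half-plane condition, namely the Stieltjes functions. The same identity appears in [20].

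We use this idea with a different cone, generated by logarithms of stable polynomials. We apply the tilt to a gamma variable of large shape $N$. It turns the logarithm of an average into a minimum of averages of logarithms, with error $O(N^{-2})$ (Lemma 4). Both averaging and minimizing preserve our cone. Iterating shows that the cone is preserved when a variable is integrated out (Theorem 5).

Theorem 5 is an analogue of Prékopa's theorem on log-concave marginals. The minimization step is related to Gurvits's capacity [8]. The iteration is a Trotter-type scheme in the spirit of the variational formula of Boué and Dupuis [7].

## 2. A cone of functions

Let $\mathbb H$ be the open upper half-plane. Let $\mathcal P_n$ be the set of polynomials in $n$ variables that have nonnegative coefficients and no zero in $\mathbb H^n$. We use three standard facts about $p\in\mathcal P_n$.

* **(S1)** $\mathcal P_n$ is closed under products and under the substitutions $z_i\mapsto\lambda z_i+c$ with $\lambda>0$, $c\ge0$.
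* **(S2)** Fixing $z_n$ at a positive value gives an element of $\mathcal P_{n-1}$. The coefficient of $z_n^k$ in $p$ is zero or lies in $\mathcal P_{n-1}$.
* **(S3)** $p(z_1/u,\dots,z_n/u)\ne0$ for all $z\in\mathbb H^n$ and $u\in\mathbb H$.

Fact (S1) is immediate. Fact (S2) follows from the theorems of Hurwitz and Gauss–Lucas [18, Lemma 2.4]. Fact (S3) says that the homogenization of a stable polynomial with nonnegative coefficients is stable [5, Theorem 4.5].

Let $d\ge1$ and $m\ge0$. Call a function of $(s,u)\in(0,\infty)^d\times(0,\infty)^m$ *elementary* if it has the form
$$c+\sum_{j=1}^m b_j\log u_j+\alpha\log p(s,u),\qquad c,b_j\in\mathbb R,\quad \alpha>0,\quad p\in\mathcal P_{d+m}.$$
Let $\mathcal K_{d,m}$ be the set of finite pointwise limits of sequences of elementary functions. Logarithmic terms of arbitrary sign are allowed only in the $u$-variables.

Elementary functions are convex in the logarithms of the variables, and hence so are all members of $\mathcal K_{d,m}$. Pointwise convergence of finite convex functions is locally uniform. So $\mathcal K_{d,m}$ is the closure of the elementary functions in the metrizable topology of locally uniform convergence. In particular, *$\mathcal K_{d,m}$ is closed under finite pointwise limits.*

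**Lemma 1.**

(a) *$\mathcal K_{d,m}$ is a convex cone. Membership is preserved by rescaling a variable, by permuting the $u$-variables, by adding a dummy $u$-variable, and by fixing a $u$-variable at a positive value.*

(b) *$\mathcal K_{d,m}$ contains $s_i/u_j$, $u_k/u_j$, $1/u_j$, $(\log u_j)^2$ and $(\log u_j-\log u_k)^2$.*

(c) *Let $F\in\mathcal K_{d,m}$ be Lipschitz in $\log u_m$, and let $G>0$ satisfy $\mathbb E|\log G|<\infty$. Then $\mathbb E F(s,u_1,\dots,u_{m-1},Gu_m)\in\mathcal K_{d,m}$.*

*Proof.* (a) For positive integers $k,l,n$ we have $\frac kn\log p+\frac ln\log q=\frac1n\log(p^kq^l)$. Rational approximation then gives closure under sums. The rest follows from (S1) and (S2).

(b) Let $x$ be a variable or the constant $1$. Then
$$x/u_j=\lim_{n\to\infty} n\,[\log(u_j+x/n)-\log u_j].$$
For the squares, use
$$(\log r)^2=\int_0^\infty\big[\log(1+tr)+\log(1+t/r)-2\log(1+t)\big]\frac{dt}t ,$$
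which is checked by differentiating in $r$. For $r=u_j$ or $r=u_j/u_k$ the bracket is elementary, and the integral is a limit of Riemann sums.

(c) Approximate $\log G$ in $L^1$ by variables taking finitely many values, and use (a). ∎

For $F\in\mathcal K_{d,m+1}$, write $F(y,v)$, where $v$ is the last $u$-variable and $y$ collects all the other variables. Call $F$ *coercive* if, for every $y$, $F(y,v)\to\infty$ both as $v\to0$ and as $v\to\infty$. By convexity in $\log v$, this is equivalent to
$$\int_0^\infty e^{-F(y,v)}\frac{dv}v<\infty\quad\text{for every }y.$$

**Lemma 2.** *Let elementary functions $F_n$ converge pointwise to a coercive $F$. Then $F_n$ is coercive for large $n$, and for every $y$,*
$$\min_vF_n(y,v)\to\min_vF(y,v),\qquad \int_0^\infty e^{-F_n(y,v)}\frac{dv}v\to\int_0^\infty e^{-F(y,v)}\frac{dv}v .$$

*Proof.* Fix $y$, and put $f_n(x)=F_n(y,e^x)$ and $f(x)=F(y,e^x)$. Choose $R>0$ with $f(\pm R)>f(0)+1$. The same inequalities hold for $f_n$ when $n$ is large. Convexity then gives $f_n(x)\ge f_n(0)+|x|/R$ for $|x|\ge R$. Both limits follow from this bound and locally uniform convergence.

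It remains to note that coercivity of an elementary function does not depend on $y$. Let $b$ be the coefficient of $\log v$, and let $k_0,k_1$ be the least and greatest exponents of $v$ in $p$. At any $y$, coercivity means $k_0<-b/\alpha<k_1$. ∎

**Lemma 3.** *If $F\in\mathcal K_{d,m+1}$ is coercive, then $\min_vF(\cdot,v)\in\mathcal K_{d,m}$.*

*Proof.* By Lemma 2 we may assume that $F$ is elementary, with $b/\alpha$ rational. It therefore suffices to treat
$$F(y,v)=\log p(y,v)-\beta\log v,\qquad \beta\in(k_0,k_1)\cap\mathbb Q .$$
For positive integers $N$ with $N\beta\in\mathbb Z$, let $q_N(y)$ be the coefficient of $v^{N\beta}$ in $p^N$. By (S1) and (S2), $q_N$ is zero or lies in $\mathcal P_{d+m}$.

Fix $y$, and let $v_*$ minimize $F(y,\cdot)$. By (S2), $p(y,\cdot)$ has only real nonpositive zeros. Hence $z\mapsto p(y,v_*z)/p(y,v_*)$ is the generating function of a law whose support is the whole interval $\{k_0,\dots,k_1\}$. Its mean is $\beta$, because $v_*$ is a critical point.

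Let $\Sigma_N$ be a sum of $N$ independent variables with this law. The local central limit theorem gives
$$\frac{q_N(y)\,v_*^{N\beta}}{p(y,v_*)^N}=\mathbb P(\Sigma_N=N\beta)\sim \frac{c(y)}{\sqrt N},\qquad c(y)>0 .$$
Thus $q_N\neq0$ for large $N$, and $N^{-1}\log q_N(y)\to F(y,v_*)$ for every $y$. ∎

## 3. Integrating out a variable

Let $N$ be a positive integer and let $G=\Gamma_N/N$, so that $\mathbb EG=1$. A change of variables in the gamma integral gives the tilting identity
$$\mathbb E\,h(G)=\mathbb E\big[h(\lambda G)\,\lambda^Ne^{-N(\lambda-1)G}\big],\qquad\lambda>0,\ h\ge0. \tag{1}$$
For $f:\mathbb R\to\mathbb R$ with Lipschitz constant less than $N$, define
$$T_Nf(x)=-\log\mathbb E\,e^{-f(x+\log G)},$$
$$S_Nf(x)=\inf_{\lambda>0}\Big\{\mathbb E f\big(x+\log(\lambda G)\big)+N(\lambda-1-\log\lambda)\Big\}.$$
Both are finite, and neither operator increases the Lipschitz constant. Moreover,
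$$\|S_Nf-S_Ng\|_\infty\le\|f-g\|_\infty. \tag{2}$$

**Lemma 4.** *For each $K\ge1$ there are constants $C_K$ and $N_K$ with the following property. If $f\in C^2(\mathbb R)$, $|f'|\le K$, $|f''|\le K$ and $N\ge N_K$, then*
$$0\le S_Nf-T_Nf\le C_KN^{-2}.$$

*Proof.* Fix $x$ and put
$$R_\lambda=f\big(x+\log(\lambda G)\big)+N(\lambda-1)G-N\log\lambda .$$
By (1), $T_Nf(x)=-\log\mathbb Ee^{-R_\lambda}$ for every $\lambda$. By definition, $S_Nf(x)=\inf_\lambda\mathbb ER_\lambda$. Jensen's inequality gives the lower bound.

For the upper bound, let $N\ge2K$, $a=f'(x)$, $\lambda=1-a/N$ and $x'=x+\log\lambda$. Then $|x'-x|\le2K/N$. With $\ell=\log G$, the variable $R_\lambda$ differs by a constant from
$$\rho=f(x'+\ell)-f(x')-a(G-1).$$
Using $\log t\le t-1$ and $e^{-\rho}-1+\rho\le\frac12\rho^2e^{|\rho|}$, we get
$$S_Nf(x)-T_Nf(x)\le\mathbb E\rho+\log\mathbb Ee^{-\rho}\le\tfrac12\big(\mathbb E\rho^4\big)^{1/2}\big(\mathbb Ee^{2|\rho|}\big)^{1/2}. \tag{3}$$

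To bound $\mathbb E\rho^4$, write
$$\rho=\big[f(x'+\ell)-f(x')-f'(x')\ell\big]+\big(f'(x')-a\big)\ell-a(G-1-\ell).$$
Put $\Delta=(G-1)^2/G$. Then $\ell^2\le\Delta$ and $0\le G-1-\ell\le\Delta$. Therefore
$$|\rho|\le\tfrac K2\ell^2+\tfrac{2K^2}N|\ell|+K\Delta\le3K^2(\Delta+N^{-2}).$$
Since $G$ is the mean of $N$ independent standard exponential variables,
$$\mathbb E\Delta^4\le\big(\mathbb E(G-1)^{16}\big)^{1/2}\big(\mathbb EG^{-8}\big)^{1/2}=O(N^{-4}).$$
Hence $\mathbb E\rho^4=O(N^{-4})$, with a constant depending only on $K$.

Next, $|\rho|\le K|\ell|+K(G+1)$, so $e^{2|\rho|}\le(G^{2K}+G^{-2K})e^{2K(G+1)}$. The expectation of the right side stays bounded as $N\to\infty$, because for fixed real $r,b$,
$$\mathbb E\,G^re^{bG}=\frac{\Gamma(N+r)}{\Gamma(N)N^r}\Big(1-\frac bN\Big)^{-N-r}\longrightarrow e^b .$$
Inserting these two bounds in (3) proves the lemma. ∎

**Theorem 5.** *If $F\in\mathcal K_{d,m+1}$ is coercive, then*
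$$y\longmapsto-\log\int_0^\infty e^{-F(y,v)}\frac{dv}v$$
*belongs to $\mathcal K_{d,m}$.*

*Proof.* By Lemma 2 we may assume that $F$ is elementary. Put $f_y(x)=F(y,e^x)$. The first two derivatives of $x\mapsto\log p(y,e^x)$ are the mean and variance of a law on $\{0,\dots,\deg p\}$. So there is $L\ge1$ with $|f_y'|,|f_y''|\le L$ for all $x$ and $y$. Let $N>L$, and let $S_N$ and $T_N$ act on the variable $x=\log v$, with $y$ fixed.

*Step 1: $S_N^nF\in\mathcal K_{d,m+1}$ for all $n$.* Let $H\in\mathcal K_{d,m+1}$ be $L$-Lipschitz in $\log v$. Substituting $w=\lambda v$ gives
$$S_NH(y,v)=\inf_{w>0}\Big\{\mathbb EH(y,wG)+N\Big(\frac wv-1-\log w+\log v\Big)\Big\}.$$
By Lemma 1, the expression in braces lies in $\mathcal K_{d,m+2}$ as a function of $(y,v,w)$. It is coercive in $w$, because $N>L$. Lemma 3 gives $S_NH\in\mathcal K_{d,m+1}$. This function is again $L$-Lipschitz in $\log v$, so we can iterate.

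*Step 2: comparison with $T_N^n$.* Let $\eta_j$ be a sum of $j$ independent copies of $\log G$. Then
$$T_N^jf_y(x)=-\log\mathbb Ee^{-f_y(x+\eta_j)}.$$
The first two derivatives of this function are $\tilde{\mathbb E}f_y'$ and $\tilde{\mathbb E}f_y''-\widetilde{\operatorname{Var}}f_y'$. Here the tilde refers to the law of $x+\eta_j$ reweighted by $e^{-f_y}$. Both derivatives are bounded by $K=L+L^2$, uniformly in $j$, $N$ and $y$. For $N\ge N_K$, telescoping with (2) and applying Lemma 4 gives
$$\|S_N^nf_y-T_N^nf_y\|_\infty\le\sum_{j=0}^{n-1}\|S_NT_N^jf_y-T_N^{j+1}f_y\|_\infty\le C_K\,nN^{-2}. \tag{4}$$

*Step 3: passage to the limit.* Fix a positive integer $t$, take $n=tN$, and let $N\to\infty$. For each real $r$,
$$\mathbb Ee^{r\eta_n}=\Big(\frac{\Gamma(N+r)}{\Gamma(N)N^r}\Big)^{tN}\longrightarrow e^{tr(r-1)/2}.$$
So $\eta_n$ converges in law to $\sqrt t\,Z-t/2$, where $Z$ is standard normal. Each exponential moment is eventually bounded and $f_y$ is Lipschitz, so uniform integrability gives
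$$T_N^nf_y(x)\longrightarrow-\log\mathbb Ee^{-f_y(x-t/2+\sqrt tZ)} .$$
By (4), $S_N^nf_y(x)$ has the same limit. By Step 1, this limit lies in $\mathcal K_{d,m+1}$ as a function of $(y,v)$. Fixing $x=t/2$ and adding a constant, we obtain
$$-\log\int_{\mathbb R}e^{-f_y(z)}e^{-z^2/(2t)}\,dz\ \in\ \mathcal K_{d,m}.$$
Let $t\to\infty$ and use monotone convergence. ∎

## 4. Proof of Theorem A

For a random vector $Y$ in $[0,\infty)^d$, put $\psi_Y(s)=-\log\mathbb Ee^{-s\cdot Y}$. Write $Y\in\mathcal D_d$ if $\psi_Y\in\mathcal K_{d,0}$.

The class $\mathcal D_d$ is closed under weak limits. It contains every vector with independent GGC components, because the exponent of such a vector is a limit of sums of terms $a\log(1+\theta s_i)$ with $a,\theta>0$.

**Theorem 6.** *If $Y\in\mathcal D_d$ and $W$ is an independent GGC, then $WY\in\mathcal D_d$.*

*Proof.* By weak closure we may assume that $W=\sum_{j=1}^m\Gamma_{a_j}/b_j$, with independent terms and $b_j>0$. Use the reciprocals $u_j$ of these terms as integration variables. For some constant $c>0$,
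$$e^{-\psi_{WY}(s)}=c\int_{(0,\infty)^m}e^{-F(s,u)}\prod_j\frac{du_j}{u_j},$$
where
$$F(s,u)=\psi_Y\Big(s\sum_j\frac1{u_j}\Big)+\sum_j\Big(\frac{b_j}{u_j}+a_j\log u_j\Big).$$

We claim that $F\in\mathcal K_{d,m}$. The last sum belongs to $\mathcal K_{d,m}$ by Lemma 1. For the first term, it suffices to treat $\log p(s\sum_j1/u_j)$ with $p\in\mathcal P_d$. If $p$ has degree $n$, then
$$(u_1\cdots u_m)^n\,p\Big(s\sum_j1/u_j\Big)$$
is a polynomial with nonnegative coefficients. When all $u_j\in\mathbb H$, also $(\sum_j1/u_j)^{-1}\in\mathbb H$. So by (S3) this polynomial lies in $\mathcal P_{d+m}$. Thus $\log p(s\sum_j1/u_j)$ is elementary, which proves the claim.

Since $\psi_Y\ge0$, the integral of $e^{-F}$ over any subset of the $u_j$ is finite for all values of the remaining variables. We may therefore apply Theorem 5 $m$ times. This gives $\psi_{WY}\in\mathcal K_{d,0}$. ∎

**Proposition 7.** *If $Y\in\mathcal D_d$ and $a\in\mathbb R^d$, then $a\cdot Y\in\mathcal T(\mathbb R)$.*

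*Proof.* Write $\psi_Y=\lim_n(c_n+\alpha_n\log p_n)$ with $p_n\in\mathcal P_d$. Fix $\varepsilon>0$, let $\mathbf 1=(1,\dots,1)$, and put
$$r_n(z)=\frac{p_n(\varepsilon\mathbf 1-za)}{p_n(\varepsilon\mathbf 1)},\qquad\delta=\frac{\varepsilon}{1+\max_i|a_i|}.$$
Let $z\in\mathbb H$. Then $u=-1/z\in\mathbb H$, and $\varepsilon-za_i=(\varepsilon u+a_i)/u$ with $\varepsilon u+a_i\in\mathbb H$. By (S3), $r_n(z)\ne0$.

So the real polynomial $r_n$ has only real zeros, and $r_n(z)=\prod_k(1-\theta_{n,k}z)$ with $\theta_{n,k}\in\mathbb R$. It is positive on $(-\delta,\delta)$. On that interval, $r_n^{-\alpha_n}$ is therefore the moment generating function of a sum of independent terms
$$\sum_k\theta_{n,k}\Gamma_{\alpha_n}^{(k)}\in\mathcal T(\mathbb R).$$
For $z\in(-\delta,\delta)$,
$$r_n(z)^{-\alpha_n}\longrightarrow\frac{\mathbb E\big[e^{z\,a\cdot Y}e^{-\varepsilon\mathbf 1\cdot Y}\big]}{\mathbb E\big[e^{-\varepsilon\mathbf 1\cdot Y}\big]} .$$
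The limit is the moment generating function of $a\cdot Y$ under the probability tilted by $e^{-\varepsilon\mathbf 1\cdot Y}$. By the continuity theorem for moment generating functions, this tilted law lies in $\mathcal T(\mathbb R)$. As $\varepsilon\to0$, it converges weakly to the law of $a\cdot Y$. ∎

**Proof of Theorem A.** By the definition of $\mathcal T(\mathbb R)$ and weak closure, we may assume that $X=X_1-X_2$, where $X_1,X_2$ are GGCs and $W,X_1,X_2$ are independent. Then $(X_1,X_2)\in\mathcal D_2$. Theorem 6 gives $(WX_1,WX_2)\in\mathcal D_2$. Apply Proposition 7 with $a=(1,-1)$. ∎

## 5. Proof of Theorem B

A smooth function $f$ on $(0,\infty)^n$ is *completely monotone* (CM) if $(-1)^{|k|}\partial^kf\ge0$ for every multi-index $k$. By the Bernstein–Bochner theorem, this holds exactly when $f$ is the Laplace transform of a positive measure on $[0,\infty)^n$. A smooth function that is a pointwise limit or a positive mixture of CM functions is CM, because the signs of finite differences are preserved.

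We use two published theorems, neither of which was needed for Theorem A.

* **The Lax conjecture** (Helton–Vinnikov [10], Lewis–Parrilo–Ramana [12]). Let $q(u,s,t)$ be a real homogeneous polynomial of degree $n$ with $q(1,0,0)=1$. Suppose that $q(\cdot,s,t)$ has only real zeros for all real $s,t$. Then $q=\det(uI+sA+tB)$ for some real symmetric $n\times n$ matrices $A,B$.
* **The BMV conjecture** (Stahl [16]). If $A$ is Hermitian and $B$ is positive semidefinite, then $s\mapsto\operatorname{tr}e^{A-sB}$ is the Laplace transform of a positive measure on $[0,\infty)$.

The next lemma is a direct consequence of these, and I do not claim it as new. Closely related statements appear in [13, §7.3] and [9]. The case $\alpha=1/2$ concerns pairs of Gaussian quadratic forms, studied in [1].

**Lemma 8.** *If $p\in\mathcal P_2$, $p(0,0)=1$ and $\alpha>0$, then $p^{-\alpha}$ is the Laplace transform of a probability law on $[0,\infty)^2$.*

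*Proof.* We may assume $n=\deg p\ge1$. Put $q(u,s,t)=u^np(s/u,t/u)$. By (S3) and Hurwitz's theorem, the monic polynomial $q(\cdot,s,t)$ has only real zeros when $s,t$ are real. Hence $p(s,t)=\det(I+sA+tB)$ with $A,B$ real symmetric.

Both matrices are positive semidefinite, since $q(\cdot,1,0)$ and $q(\cdot,0,1)$ have no positive zeros. By the continuity theorem for Laplace transforms, it suffices to treat determinants with $A,B$ positive definite. In that case
$$\partial_t\log p=\operatorname{tr}\big(tI+B^{-1}+sB^{-1/2}AB^{-1/2}\big)^{-1}=\int_0^\infty e^{-tx}\operatorname{tr}e^{-xB^{-1}-sxB^{-1/2}AB^{-1/2}}\,dx .$$
By Stahl's theorem this is CM in $(s,t)$. By symmetry, so is $\partial_s\log p$.

For either partial derivative, $\partial p^{-\alpha}=-\alpha(\partial\log p)\,p^{-\alpha}$. Leibniz's rule and induction on the order show that $p^{-\alpha}$ is CM. Its value at the origin is $1$. ∎

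**Proposition 9.** *Every $Y\in\mathcal D_2$ is ID.*

*Proof.* Write $\psi_Y=\lim_n(c_n+\alpha_n\log p_n)$, and fix $r,\varepsilon>0$. For $s\in[0,\infty)^2$,
$$e^{-r[\psi_Y(s+\varepsilon\mathbf 1)-\psi_Y(\varepsilon\mathbf 1)]}=\lim_n\Big(\frac{p_n(s+\varepsilon\mathbf 1)}{p_n(\varepsilon\mathbf 1)}\Big)^{-r\alpha_n}.$$
The left side is continuous at $0$. By (S1), Lemma 8 and the continuity theorem, it is the Laplace transform of a probability law. Letting $\varepsilon\to0$ shows the same for $e^{-r\psi_Y}$. Since $r>0$ is arbitrary, $Y$ is ID. ∎

Theorem B follows from Theorem 6 and Proposition 9.

## 6. Proof of Theorem C

Changing the mean of $\xi$ only rescales the coordinates of $Y$. So we assume that $\xi$ is centered.

### Part 1

Let $q_i\ge0$ be the row sums of $Q$. Then
$$x\cdot Qx=\sum_{i<j}|Q_{ij}|(x_i-x_j)^2+\sum_iq_ix_i^2 .$$
Substituting $u_i=e^{-x_i}$ in the Gaussian integral gives
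$$e^{-\psi_Y(s)}=c\int_{(0,\infty)^d} e^{-F(s,u)}\prod_i\frac{du_i}{u_i},\qquad F(s,u)=\sum_i\frac{s_i}{u_i}+\tfrac12\log u\cdot Q\log u .$$
By Lemma 1, $F\in\mathcal K_{d,d}$. All partial integrals are finite, because $Q$ is positive definite. Theorem 5 gives $Y\in\mathcal D_d$, and Proposition 7 gives the first assertion.

If $a,b\in(0,\infty)^d$ and $p\in\mathcal P_d$, then $(s,t)\mapsto p(sa+tb)$ lies in $\mathcal P_2$. Hence $(a\cdot Y,b\cdot Y)\in\mathcal D_2$. This extends to $a,b\in[0,\infty)^d$ by weak closure. Proposition 9 gives the second assertion. ∎

### A necessary condition

Single out any coordinate, label it $0$, and label the others $1,\dots,n$. Gaussian regression gives
$$\xi_0=\sum_{j=1}^nh_j\xi_j+\sigma Z,\qquad h_j=-Q_{0j}/Q_{00},\quad\sigma^2=1/Q_{00},$$
where $Z$ is standard normal and independent of $\xi'=(\xi_1,\dots,\xi_n)$. Put
$$\Lambda_\sigma(z)=\mathbb E\exp(-ze^{\sigma Z}),\qquad\varphi_\sigma=-\log\Lambda_\sigma,\qquad g_\sigma(z)=z\varphi_\sigma'(z).$$
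Then $g_\sigma>0$ on $(0,\infty)$ and $g_\sigma(0+)=0$. For $t\in(0,\infty)^n$ write $t^{h}=\prod_jt_j^{h_j}$.

**Lemma 10.** *If $Y$ is ID, then $M_\sigma(s,t)=s^{-1}g_\sigma(st^{-h})$ is CM on $(0,\infty)^{1+n}$.*

*Proof.* Let $P$ be the inverse covariance matrix of $\xi'$, and let $\kappa=P^{-1}\mathbf 1$. Let $L_N(s,t)$ be the Laplace transform of $Y$ evaluated at
$$\big(se^{Nh\cdot\kappa},\,Nt_1e^{N\kappa_1},\dots,Nt_ne^{N\kappa_n}\big).$$
Substituting $\xi'=x-N\kappa$ gives
$$L_N(s,t)=c_N\int_{\mathbb R^n}\Lambda_\sigma(se^{h\cdot x})\,e^{-x\cdot Px/2}\prod_je^{N(x_j-t_je^{x_j})}\,dx .$$
As in (1), the tilt by $t_j$ is a rescaling. Let $G_1,\dots,G_n$ be independent copies of $\Gamma_N/N$, write $G/t=(G_j/t_j)_j$, and put $w(v)=\exp(-\frac12\log v\cdot P\log v)$. Then, as $N\to\infty$,
$$\frac{L_N(s,t)}{L_N(0,t)}=\frac{\mathbb E\big[\Lambda_\sigma\big(s(G/t)^h\big)\,w(G/t)\big]}{\mathbb E\,w(G/t)}\longrightarrow\Lambda_\sigma(st^{-h}),$$
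because $G_j\to1$ in probability and the integrands are bounded and continuous.

The functions $-\log\big(L_N(s,t)/L_N(0,t)\big)$ are concave in $s$. Their $s$-derivatives therefore converge to $\partial_s[\varphi_\sigma(st^{-h})]=M_\sigma(s,t)$. Each of these derivatives is CM in $(s,t)$, by the Lévy–Khintchine formula for ID laws on $[0,\infty)^{1+n}$. Hence $M_\sigma$ is CM. ∎

### Part 2

Let $Y$ be ID. If some $h_j<0$, then $M_\sigma\to0$ as $t_j\to0$. This is impossible, since $M_\sigma$ is positive and nonincreasing in $t_j$. So all $h_j\ge0$, that is, $Q_{0j}\le0$.

Suppose now that $h_1,h_2,h_3>0$. Fix $s$ and the other $t_j$ at $1$. By Lemma 10,
$$k(t)=g_\sigma\big(t_1^{-h_1}t_2^{-h_2}t_3^{-h_3}\big)$$
is the Laplace transform of a nonzero measure $\mu$ on $[0,\infty)^3$. Since $k\to0$ when any one $t_j\to\infty$, the measure $\mu$ is carried by $(0,\infty)^3$. Choose a compact set $E\subset(0,\infty)^3$ with $\mu(E)>0$.

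The function $k$ is invariant under the diagonal dilations $(\lambda_1,\lambda_2,\lambda_3)$ with $\prod_j\lambda_j^{h_j}=1$. By uniqueness of Laplace transforms, so is $\mu$. In logarithmic coordinates these dilations form a two-dimensional space of translations. For large $T$, the cube $(0,T]^3$ therefore contains at least $c(\log T)^2$ disjoint images of $E$, where $c>0$. Hence
$$g_\sigma(T^{h_1+h_2+h_3})=k(T^{-1},T^{-1},T^{-1})\ge e^{-3}c\,\mu(E)(\log T)^2 .$$
Integrating gives $\varphi_\sigma(z)\ge c'(\log z)^3$ for large $z$, with $c'>0$.

On the other hand, $\Lambda_\sigma(z)\ge e^{-1}\mathbb P(\sigma Z\le-\log z)$, so $\varphi_\sigma(z)=O((\log z)^2)$. This is a contradiction. ∎

### Part 3

For $d=2$, the hypothesis of part 1 is equivalent to $0\le C_{12}\le\min(C_{11},C_{22})$. It is unchanged when $C$ is replaced by $r^2C$. This proves sufficiency. Part 2 shows that $C_{12}\ge0$ whenever $Y$ is ID, which also proves the assertion about equal variances.

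Suppose finally that $(Y_1^r,Y_2^r)$ is ID for every $r>0$. Regress either coordinate on the other, so that $h=C_{12}/C_{22}$ or $h=C_{12}/C_{11}$. We must show that $h\le1$. Replacing $\xi$ by $r\xi$ leaves $h$ unchanged and replaces $\sigma$ by $r\sigma$. So by Lemma 10, $M_\sigma$ is CM for every $\sigma>0$.

As $\sigma\to0$, Laplace's method gives, for $z>0$,
$$\sigma^2\varphi_\sigma(z/\sigma^2)\longrightarrow\Phi(z)=\min_{x\in\mathbb R}\big(ze^x+x^2/2\big).$$
The minimizer is $-\omega(z)$, where $\omega$ is the principal branch of Lambert's function, defined by $\omega e^\omega=z$. Thus $z\Phi'(z)=\omega(z)$. By concavity the derivatives converge as well. Therefore
$$M(s,t)=\lim_{\sigma\to0}M_\sigma(s/\sigma^2,t)=s^{-1}\omega(st^{-h})$$
is CM. Being a Laplace transform, it extends holomorphically to $\{\operatorname{Re}s>0,\ \operatorname{Re}t>0\}$. Consequently
$$\Omega(x)=\omega(e^x)=e^{x/(1+h)}M\big(e^{x/(1+h)},e^{-x/(1+h)}\big)$$
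extends holomorphically from $\mathbb R$ to the strip $|\operatorname{Im}x|<(1+h)\pi/2$.

The identity $\Omega e^\Omega=e^x$ holds throughout this strip. Differentiating gives $\Omega'(1+\Omega)e^\Omega=e^x$, so $\Omega$ never equals $-1$ there.

If $h>1$, the strip contains the point $-1+i\pi$. The function $\omega$ is holomorphic off $(-\infty,-1/e]$ and tends to $-1$ at $-1/e$. So $\Omega(x)=\omega(e^x)$ for $|\operatorname{Im}x|<\pi$, and continuity gives $\Omega(-1+i\pi)=-1$. This contradiction shows that $h\le1$. ∎
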